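\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\hV}{\widehat{\mathcal{V}}}
\newcommand{\csigma}{\widetilde{\sigma}}
\newcommand{\opsi}{\overline{\psi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\jx}{\langle x\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
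\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp inequalities for the weighted $\sigma_k$-curvature]{Sharp inequalities and stability for the weighted $\sigma_k$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{smooth metric measure space; $\sigma_k$-curvature; weighted Einstein; Gagliardo--Nirenberg inequality}
\subjclass[2020]{Primary 53C21; Secondary 35K55, 46E35, 58E11}

\begin{abstract}
We prove the sharp fully nonlinear Gagliardo--Nirenberg inequality conjectured by Case for the weighted $\sigma_k$-curvature of $m$-weighted Euclidean $n$-space when $2k\leq m+n$ and $m>k-1$, and we classify its extremals. Nothing is assumed at infinity. For structures which extend to the sphere, the inequality holds on the larger $(k-1)$-cone, and also for all integers $m\geq1$. We also show that closed weighted Einstein manifolds with positive scale are strictly stable when $m>1$, and that this range of $m$ is optimal.
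\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The sharp Sobolev inequality says that the round metric minimizes the volume-normalized total scalar curvature in its conformal class. This is the first of a family of sharp inequalities between the total $\sigma_k$-curvatures of conformal metrics on the sphere. Guan and Wang~\cite{GuanWang} proved these inequalities in the positive $k$-cone, and Ge, Wang and Wei~\cite{GeWangWei} recently extended them to the positive $(k-1)$-cone.

On smooth metric measure spaces, the part of the Sobolev inequality is played by the sharp Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault~\cite{DelPinoDolbeault}; see~\cite{CaseYamabe}. Case~\cite{Case} introduced weighted $\sigma_k$-curvatures in this setting and proved that quasi-Einstein manifolds, which are the weighted Einstein manifolds of scale zero, are stable critical points of the associated functionals. For positive scale he made two conjectures: that closed weighted Einstein manifolds are stable~\cite[Section~6.2]{Case}, and that the flat model is a global minimizer~\cite[Section~7.2]{Case}. The second is a sharp fully nonlinear Gagliardo--Nirenberg inequality which, to our knowledge, was known only for $k=1$. In this article we show that both conjectures need restrictions on their parameters, and we prove them under natural such restrictions.

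We use the notation of~\cite{Case}. Throughout, $n\geq2$, the auxiliary curvature parameter $\mu$ is zero, and
\[ N:=m+n,\qquad D:=2m+n . \]
A smooth metric measure space $(M^n,g,v,m,0)$ has potential $\phi=-m\ln v$, weighted volume element $d\nu=v^m\dvol_g$, and weighted Schouten tensor
\[ P_\phi^m=\Ric_\phi^m-\frac{J_\phi^m}{N-2}g , \]
where $\Ric_\phi^m=\Ric+\nabla^2\phi-\frac1m d\phi\otimes d\phi$ and $J_\phi^m=\frac{N-2}{2(N-1)}\bigl(R+2\Delta\phi-\frac{m+1}{m}|\nabla\phi|^2\bigr)$. Given a scale $\kappa$, set $Z=\frac1m(J_\phi^m-\tr P_\phi^m)+\kappa v^{-1}$. The \emph{weighted $\sigma_k$-curvature} $\csigma_{k,\phi}^m$ is the coefficient of $t^k$ in $(1+tZ)^m\det(I+tP_\phi^m)$. Replacing the exponent $m$ by $m-1$ gives the \emph{weighted Newton scalar} $\widetilde{s}_{k,\phi}^m$. We write $(g,v)\in\Gamma_k^+$ if $\csigma_{j,\phi}^m>0$ for $1\leq j\leq k$. The \emph{$\mY_k$-functional} is
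\[ \mY_k:=\kappa^{-\frac{2mk(N-1)}{N(D-2)}}\left(\int\csigma_{k,\phi}^m\,d\nu\right)\left(\int v^{-1}\,d\nu\right)^{-\frac{2mk}{N(D-2)}}\left(\int d\nu\right)^{-\frac{N-2k}{N}} . \]
The space is \emph{weighted Einstein with scale $\kappa$} if $Z$ is constant and $P_\phi^m=Zg$.

The standard weighted conformal class on $\bR^n$ consists of the pairs $(g,v)=(u^{-2}dx^2,u^{-1})$ with $u$ smooth and positive. The choice $u=\frac12(1+|x|^2)$ gives the \emph{standard $m$-weighted $n$-sphere}, which is weighted Einstein with scale $N-2$. Let $C_{k,m,n}$ be the value of $\mY_k$ there. With $\jx=(1+|x|^2)^{1/2}$, set
\[ \mS:=\left\{u\in C^\infty(\bR^n) : \inf\jx^{-2}u>0,\ \sup\jx^{l-2}|\nabla^lu|<\infty\text{ for all $l\geq0$}\right\} . \]
This class contains every $u$ for which $u^{-2}dx^2$ extends to a smooth metric on $S^n$. Our first result is the following.

\begin{thm}
\label{thm:gn}
Let $m,\kappa>0$ and let $k\in\bN$ satisfy $2k\leq m+n$. Let $u$ be a positive smooth function on $\bR^n$ and set $(g,v)=(u^{-2}dx^2,u^{-1})$. Suppose that one of the following holds:
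\begin{enumerate}
\item $m>k-1$ and $(g,v)\in\Gamma_k^+$;
\item $m\geq k-1$ or $m\in\bN$, and moreover $u\in\mS$ and $(g,v)\in\Gamma_{k-1}^+$.
\end{enumerate}
Then
\begin{equation}
\label{eqn:gn}
\kappa^{-\frac{2mk(N-1)}{N(D-2)}}\int_{\bR^n}\csigma_{k,\phi}^m\,d\nu\geq C_{k,m,n}\left(\int_{\bR^n}v^{-1}\,d\nu\right)^{\frac{2mk}{N(D-2)}}\left(\int_{\bR^n}d\nu\right)^{\frac{N-2k}{N}} .
\end{equation}
The two sides are finite and equal if and only if
\[ u=c+\frac{\kappa_0}{2(N-2)}|x-x_0|^2,\qquad c,\kappa_0>0,\quad x_0\in\bR^n, \]
and either $\kappa_0=\kappa$, or $m=1$ and $2k=m+n$.
\end{thm}

The first case is the conjecture of Case. No integrability is assumed there: if the left-hand side of~\eqref{eqn:gn} is finite, then so is the right-hand side. The second case goes beyond the conjecture by letting $\csigma_{k,\phi}^m$ change sign. The condition $m\geq k-1$ is necessary for the weighted Newton inequalities when $m\notin\bN$; see~\cite[Section~2.1]{Case}. The condition $2k\leq m+n$ says that the last exponent in~\eqref{eqn:gn} is nonnegative. It cannot simply be dropped: Example~\ref{ex:fails} shows that~\eqref{eqn:gn} is false if $2k<D$ and $(2k-N)(N-1)>m(k-1)$.

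The Euler equation of $\mY_k$ mixes two curvatures, and this obstructs the Obata argument in~\cite{Case}. We avoid that equation. We show that the total weighted $\sigma_k$-curvature is a combination, with nonnegative coefficients, of a primitive of $\csigma_{k,\phi}^m$ and the corresponding primitive for $(k-1,m-1)$. Up to a constant factor, the primitive is
\[ \mG_k^m:=\int_{\bR^n}\left(\csigma_{k,\phi}^m+\frac{m}{N-k}\widetilde{s}_{k,\phi}^m\right)d\nu . \]
These functionals satisfy a chain of sharp inequalities. Here and below, a hat means that a functional has been divided by its value at $u=1+\frac12|x|^2$.

\begin{thm}
\label{thm:chain}
Let $k\in\bN$ and $2k<2m+n$, where $m\geq k-1$ or $m\in\bN_0$. Fix the scale $\kappa=N-2$. If $u\in\mS$ and $(u^{-2}dx^2,u^{-1})\in\Gamma_{k-1}^+$, then $\mG_j^m>0$ for $0\leq j\leq k$, and
\[ \bigl(\hG_k^m\bigr)^{\frac1{D-2k}}\geq\bigl(\hG_{k-1}^m\bigr)^{\frac1{D-2k+2}}\geq\dotsb\geq\bigl(\hG_0^m\bigr)^{\frac1D} . \]
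Equality holds throughout when $u=\lambda+\frac12|x|^2$, $\lambda>0$.
\end{thm}

When $m=0$, this is the Sobolev-type inequality of~\cite[Theorem~1.1(1)]{GeWangWei}. The dimension $D$ is the one which appears in Bakry's proof of the Del Pino--Dolbeault inequality by lifting to $\bR^{n+2m}$; see~\cite[Section~8]{CaseYamabe}. Our proof stays on $\bR^n$. It uses a fully nonlinear flow which, for $k=1$, is the rescaled fast diffusion equation studied in~\cite{DelPinoDolbeault}. As in the work of Guan and Li~\cite{GuanLi} on hypersurfaces, Minkowski-type formulas allow us to normalize the flow by a local term. From~\cite{GeWangWei} we take the ideas of perturbing a curvature quotient in the $(k-1)$-cone and of estimating the largest eigenvalue of the Hessian.

Our last result extends the stability theorem~\cite[Theorem~1.2]{Case} to positive scale. Case expressed the second variation of $\mY_k$ in the weighted conformal class of a weighted Einstein manifold through two quadratic forms $I_1$ and $I_2$, recalled in Section~\ref{sec:stable}, and conjectured that both are positive.

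\begin{thm}
\label{thm:stable}
Let $(M^n,g,v,m,0)$ be a closed connected weighted Einstein manifold with $P_\phi^m>0$ and positive scale. If $m\geq1$, then $I_1$ and $I_2$ are nonnegative. If $m>1$, then $I_1$ is coercive on $W^{1,2}(M)$ and the kernel of $I_2$ is spanned by $v$. In particular, if $m>1$, $k\in\{1,2\}$ and $2k<m+n$, then the second variation of $\mY_k$ is positive definite.
\end{thm}

This is optimal in three respects. On the round sphere with $v=1$, both forms vanish on the first spherical harmonics if $m=1$ and are negative on them if $m<1$; see Example~\ref{ex:sphere}. One always has $I_2[v]=0$, so the strict positivity of $I_2$ proposed in~\cite{Case} cannot hold. Finally, the variational case $k\geq3$ of~\cite{Case} does not occur when $m>1$: it requires $v^{-2}g$ to be flat, which is incompatible with~\eqref{eqn:we0} below on a closed manifold. The closest earlier result that we know of is due to Wang and Zhang~\cite{WangZhang}, who classify the critical points of $\mY_1$ on closed positive Einstein manifolds with $v=1$ and $m=1$.

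We do not decide whether~\eqref{eqn:gn} holds for the remaining values of $(k,m,n)$. Nor do we prove the Obata-type conjecture~\cite[Conjecture~1.5]{CaseYamabe} or the conjecture in~\cite[Section~7.1]{Case} on the weighted hemisphere.

Section~\ref{sec:algebra} collects the algebra that we need. Section~\ref{sec:functionals} derives the Minkowski-type formulas and the splitting of the total weighted $\sigma_k$-curvature. Theorems~\ref{thm:chain}, \ref{thm:gn} and~\ref{thm:stable} are proved in Sections~\ref{sec:flow}, \ref{sec:gn} and~\ref{sec:stable}, respectively.

\section{Algebraic preliminaries}
\label{sec:algebra}

Let $\xi=(\xi_0;\xi')$, where $\xi_0\in\bR$ and $\xi'$ is a symmetric $n\times n$ matrix, and let $\one=(1;I)$. Define $\sigma_j$, $s_j$ and $T_j$ by
\begin{gather*}
\sum_j\sigma_jt^j=(1+t\xi_0)^m\det(I+t\xi')=(1+t\xi_0)\sum_js_jt^j,\\
\sum_jT_jt^j=(1+t\xi_0)^m\adj(I+t\xi') .
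\end{gather*}
Thus $s_j$ is $\sigma_j$ with $m$ replaced by $m-1$. Also $T_j=\partial\sigma_{j+1}/\partial\xi'$ and $ms_j=\partial\sigma_{j+1}/\partial\xi_0$. The generating functions give
\begin{equation}
\label{eqn:algebra}
\begin{gathered}
T_{j+1}=\sigma_{j+1}I-\xi'T_j,\qquad \tr T_j+ms_j=(N-j)\sigma_j,\\
\lp T_j,\xi'\rp+m\xi_0s_j=(j+1)\sigma_{j+1} .
\end{gathered}
\end{equation}
For $j<N+1$ set $H_j=\sigma_j/\binom Nj$. Then
\begin{gather}
\label{eqn:shift} H_j(\xi+t\one)=\sum_{i=0}^j\binom jit^{j-i}H_i(\xi),\\
\label{eqn:variance} N(N-1)(H_1^2-H_2)=|\xi'-H_1I|^2+m(\xi_0-H_1)^2 .
\end{gather}
Let $\Gamma_j=\{\sigma_1,\dotsc,\sigma_j>0\}$, with $\Gamma_0$ the whole space. In this section we assume that $1\leq k<N$, and that $m\geq k-1$ or $m\in\bN_0$.

The next lemma is proved in~\cite[Sections~2.1 and~2.2]{Case} for $m\geq k-1$. For $m\in\bN_0$ it is the classical statement for the matrix $\xi'\oplus\xi_0I_m$.

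\begin{lem}
\label{lem:newton}
Let $1\leq j\leq k$. Then $H_{j-1}H_{j+1}\leq H_j^2$ everywhere. On $\Gamma_j$ it holds that $T_{j-1}>0$ and, if $m>0$, that $s_{j-1}>0$.
\end{lem}

In particular, $H_{j+1}\leq H_1H_j$ on $\Gamma_j$, with equality only if $H_2=H_1^2$. We also need concavity.

\begin{lem}
\label{lem:concave}
For $1\leq j\leq k$, the cone $\Gamma_j$ is convex, and $H_j^{1/j}$ is concave on $\Gamma_j$ and vanishes on its boundary. The quotient $Q:=H_k/H_{k-1}$ is concave on $\Gamma_{k-1}$. The derivative of each of these functions is nonnegative in the direction of any element of $\overline{\Gamma}_k$, and is at least $1$ in the direction $\one$.
\end{lem}

\begin{proof}
We first show that $t\mapsto H_k(\xi+t\one)$ has only real roots. This is classical for $m\in\bN_0$, so let $m\geq k-1$. It suffices to show that if $z,a_1,\dotsc,a_n$ lie in the open upper half-plane, then the $k$-th derivative of $\Pi(t)=(1+tz)^m\prod(1+ta_i)$ at $0$ is nonzero. We have $\Pi'=(1+tz)^{m-1}p(t)$, where
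\[ p(t)=(1+tz)\prod_i(1+ta_i)\left(\frac{m}{t+z^{-1}}+\sum_i\frac1{t+a_i^{-1}}\right) \]
is a polynomial of degree $n$. If $\operatorname{Im}t\leq0$, the last factor has positive imaginary part, so $p(t)\neq0$. Hence $\Pi'$ is a nonzero multiple of a function of the same form as $\Pi$ with exponent $m-1$. This used only $m\geq0$, so it can be done $k$ times.

Write $H_k(\xi+t\one)=\prod_{i=1}^k(t+\lambda_i(\xi))$. By~\eqref{eqn:shift}, $H_j(\xi)$ is the normalized $j$-th elementary symmetric function of $\lambda(\xi)\in\bR^k$. By~\cite[Section~3]{BGLS}, a symmetric convex extended-real-valued function of the roots of a hyperbolic polynomial is convex. The first two assertions therefore follow from their classical versions on $\bR^k$; for the quotient, see~\cite[Theorem~2.5]{HuiskenSinestrari}. The last assertion holds because a concave function which is homogeneous of degree one is superadditive.
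\end{proof}

Since $\sigma_j(1;0)=\binom mj\geq0$ for $j\leq k$, we have $(1;0)\in\overline{\Gamma}_k$. Likewise $(0;P)\in\overline{\Gamma}_k$ if $P\geq0$. If $m>k-1$, then $(1;0)-c\one\in\Gamma_k$ for some $c>0$. Differentiating $\sigma_{j+1}$ in this direction gives a constant $c_0>0$ such that
\begin{equation}
\label{eqn:s_sigma}
ms_j\geq c_0\sigma_j\quad\text{on $\Gamma_k$ for $0\leq j<k$, provided $m>k-1$.}
\end{equation}

\section{The weighted $\sigma_k$-curvature functionals on Euclidean space}
\label{sec:functionals}

The functional $\mY_k$ is invariant under $(u,\kappa)\mapsto(cu,c\kappa)$, so on $\bR^n$ we always take $\kappa=N-2$. For a positive smooth function $u$ set
\[ y=\frac{|\nabla u|^2}{2u},\qquad \xi[u]=(1-y;\nabla^2u-yI),\qquad h=u-\frac{|x|^2}2,\qquad q=1+y-\frac{x\cdot\nabla u}{u} . \]
In Sections~\ref{sec:functionals}--\ref{sec:gn}, derivatives and integrals are Euclidean, and $\sigma_j$, $s_j$, $T_j$, $H_j$ are evaluated at $\xi=\xi[u]$ unless indicated otherwise. The conformal transformation laws~\cite[Section~3]{Case} show that $(Z;P_\phi^m)=(N-2)u\,\xi$ for $(g,v)=(u^{-2}dx^2,u^{-1})$. Also $d\nu=u^{-N}dx$. After a change of constant factors, our functionals are
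\begin{gather*}
\mZ=\int\sigma_ku^{k-N},\qquad \mV_0=\int u^{-N},\qquad \mV_{-1}=\int u^{1-N},\\
\mG_j^m=\frac1{D-2j}\int\left(\sigma_j+\frac m{N-j}s_j\right)u^{j-N} .
\end{gather*}
Note that $\mG_0^m=\mV_0/N$ and $\mG_0^{m-1}=\mV_{-1}/(N-1)$. The models are $f_\lambda=\lambda+\frac12|x|^2$. They satisfy $\xi[f_\lambda]=\lambda f_\lambda^{-1}\one$ and $\hG_j^m[f_\lambda]=\lambda^{j-D/2}$.

The first and third identities below are the Euclidean forms of formulas in~\cite[Sections~3 and~5]{Case}. The second is the Minkowski-type formula.

\begin{lem}
\label{lem:identities}
For $0\leq j<N$ it holds that
\begin{align}
\label{eqn:div}\dv\left(u^{j-N}T_j\right)&=-(N-j)\sigma_ju^{j-N-1}\nabla u,\\
\label{eqn:minkowski}\dv\left(u^{j-N}T_j\nabla h\right)&=(N-j)\binom Nju^{j-N}(H_{j+1}-qH_j) .
\end{align}
The linearization of $\sigma_ju^{j-N}$ in the direction $\dot u=\varphi u$ is
\begin{equation}
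\label{eqn:linearization}
\dv\left(u^{j+1-N}T_{j-1}\nabla\varphi\right)-\bigl((N-2j)\sigma_j+ms_{j-1}\bigr)u^{j-N}\varphi .
\end{equation}
\end{lem}

\begin{proof}
Since $\xi'=\nabla^2h+\xi_0I$, we have $T_j=\sum_i\binom{N-1-i}{j-i}\xi_0^{j-i}T_i^0$, where the $T_i^0$ are the classical Newton tensors of $\nabla^2h$. These are divergence-free, so $\dv T_j=(N-j)T_{j-1}\nabla\xi_0$. Now $\nabla\xi_0=-\nabla y=-u^{-1}\xi'\nabla u$, and~\eqref{eqn:div} follows from~\eqref{eqn:algebra}.

By~\eqref{eqn:algebra}, $\lp T_j,\nabla^2h\rp=(j+1)\sigma_{j+1}-(N-j)\xi_0\sigma_j$. Since $q=\xi_0+u^{-1}\nabla u\cdot\nabla h$, this and~\eqref{eqn:div} give~\eqref{eqn:minkowski}.

Finally, $\dot y=y\varphi+\nabla u\cdot\nabla\varphi$, and so
\[ \dot\sigma_j=(j\sigma_j-ms_{j-1})\varphi+u\lp T_{j-1},\nabla^2\varphi\rp+2T_{j-1}(\nabla u,\nabla\varphi)-(N-j+1)\sigma_{j-1}\nabla u\cdot\nabla\varphi . \]
Combining this with~\eqref{eqn:div} gives~\eqref{eqn:linearization}.
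\end{proof}

If $u\in\mS$, then $\xi$ is bounded. If also $2j<D$, then $u^{j-N}$ is integrable, and the boundary terms at radius $R$ in the integrations by parts below are $O(R^{2j-D})$.

\begin{prop}
\label{prop:split}
Let $u\in\mS$, and let $\dot u$ satisfy $|\nabla^l\dot u|\leq C_l\jx^{2-l}$ for all $l\geq0$. If $2j<D$, then the derivative of $\mG_j^m$ at $u$ in the direction $\dot u$ is
\begin{equation}
\label{eqn:first_variation}
\dot\mG_j^m=-\int\sigma_ju^{j-N-1}\dot u .
\end{equation}
Moreover, if $k\geq1$ and $2k<D$, then
\begin{equation}
\label{eqn:split}
\mZ=(N-2k)\mG_k^m+m\,\mG_{k-1}^{m-1} .
\end{equation}
\end{prop}

\begin{proof}
Consider the one-form $\omega_u(\dot u)=\int\sigma_ju^{j-N-1}\dot u$ on $\mS$. It is closed, because~\eqref{eqn:linearization} is formally self-adjoint in $\varphi$. The dilations $u\mapsto r^2u(\cdot/r)$ send $\xi$ to $\xi(\cdot/r)$, and so multiply $\omega$ by $r^{2j-D}$. Their generator is $X=2u-x\cdot\nabla u$, so Cartan's formula gives $d(\omega(X))=(2j-D)\omega$. On the other hand, \eqref{eqn:algebra} and~\eqref{eqn:div} give
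\[ 0=\int\dv\left(u^{j-N}T_jx\right)=\int\left((N-j)\sigma_j\left(1-\frac{x\cdot\nabla u}u\right)-ms_j\right)u^{j-N} . \]
Hence $\omega(X)=(D-2j)\mG_j^m$, which proves~\eqref{eqn:first_variation}.

By~\eqref{eqn:linearization} and~\eqref{eqn:first_variation}, the two sides of~\eqref{eqn:split} have the same derivative. Both are homogeneous of degree $2k-D\neq0$ under dilations, so they are equal.
\end{proof}

\section{A fully nonlinear fast diffusion flow}
\label{sec:flow}

Let $k$, $m$ and $u_0\in\mS$ satisfy the hypotheses of Theorem~\ref{thm:chain}. By~\eqref{eqn:minkowski} and Lemma~\ref{lem:newton}, the flow $\partial_t\ln u=Q-q$ formally preserves $\mG_{k-1}^m$ and decreases $\mG_k^m$. We regularize it so that it is uniformly parabolic.

Set $A=2+\sup y[u_0]$. For small $\delta>0$ define
\begin{gather*}
\zeta=\xi+\delta(A-y)\one,\qquad \Theta=\delta^2H_{k-1}(\zeta)^{-\frac1{k-1}},\\
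S=Q(\zeta)-\Theta-\delta(A-y),\qquad K=S+1-y,
\end{gather*}
with $\Theta=0$ if $k=1$. We consider solutions with $\zeta\in\Gamma_{k-1}$ of
\begin{equation}
\label{eqn:flow}
u_t=u(S-q)=uK+x\cdot\nabla u-2u,\qquad u(\cdot,0)=u_0 .
\end{equation}

We first record the structure of this equation. Since $Q\leq H_1$ on $\Gamma_{k-1}$,
\begin{equation}
\label{eqn:S_upper}
S\leq H_1(\xi) .
\end{equation}
By Lemma~\ref{lem:concave}, $\Phi=Q-\Theta$ is a concave function of $\zeta$. Its derivative in the direction $\zeta$ is $Q+\Theta$. Its derivatives $\Phi_0$ and $\Phi_\one$ in the directions $(1;0)$ and $\one$ satisfy $\Phi_0\geq0$ and $\Phi_\one\geq1+\delta^{-2}\Theta^2$. Thus $K$ is a concave function of $(\nabla^2u,y)$. Set
\[ a^{ij}=\frac{\partial K}{\partial u_{ij}},\qquad \tau=-\frac{\partial K}{\partial y}=(1+\delta)\Phi_\one+1-\delta . \]
Then $\tau\geq2$ and $\tr a\leq\tau$. The matrix $a$ is positive definite; for $k\geq2$ this follows from Lemma~\ref{lem:newton} applied to $\Theta$. The formula for the derivative of $\Phi$ in the direction $\zeta$ gives
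\begin{align}
\label{eqn:euler1}K-a^{ij}\xi'_{ij}&=(1+\Phi_0)(1-y)-2\Theta+\delta(A-y)(\Phi_\one-1),\\
\label{eqn:euler2}a^{ij}u_{ij}-\tau y&=K+2\Theta-1-\Phi_0-\delta A(\Phi_\one-1)\leq K-(1-\Theta)^2\leq K .
\end{align}

\begin{prop}
\label{prop:flow}
For all small $\delta$, equation~\eqref{eqn:flow} has a solution in $\mS$ for $0\leq t\leq\delta^{-1/2}$. There is a constant $C$, independent of $\delta$ and $t$, such that
\begin{equation}
\label{eqn:estimates}
y\leq A,\qquad -\frac1{t+\delta^k}\leq K\leq C,\qquad |\nabla^2u|\leq C,\qquad C^{-1}\jx^2\leq u\leq C\jx^2 .
\end{equation}
\end{prop}

\begin{proof}
The metric $\jx^{-2}dx^2$ is complete and has bounded geometry. A function $u$ is in $\mS$ exactly when $w=\ln(\jx^{-2}u)$ and all its derivatives are bounded in this metric. In charts of unit size, \eqref{eqn:flow} is an equation for $w$ which is concave in $\nabla^2w$. It is uniformly smooth and uniformly parabolic as long as $w$ and $\nabla w$ are bounded and $\zeta$ stays in a compact subset of $\Gamma_{k-1}$. This holds at $t=0$, so the Schauder estimates and the inverse function theorem give a solution in $\mS$ for a short time.

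By~\eqref{eqn:S_upper} and its proof, $\Theta\leq H_1(\xi)+1-K$. The bounds~\eqref{eqn:estimates} therefore keep $\zeta$ in a compact subset of $\Gamma_{k-1}$, which depends on $\delta$. The interior Evans--Krylov and Schauder estimates~\cite{Lieberman} then bound all derivatives of $w$, and the solution can be continued. So it suffices to prove~\eqref{eqn:estimates} on a compact interval of existence contained in $[0,\delta^{-1/2}]$.

We use the following maximum principle. Let $\Xi$ be bounded and continuous. Suppose that at each point where $\Xi>c$, some smooth function $\Psi$ touching $\Xi$ from below satisfies $\Psi_t\leq p^{ij}\Psi_{ij}+b\cdot\nabla\Psi$, where $0\leq p\leq C'\jx^2I$ and $|b|\leq C'\jx$. Then $\Xi\leq\max\{c,\sup\Xi(\cdot,0)\}$. To see this, maximize $\Xi-\varepsilon(\ln\jx+C''t)$ with $C''$ large and let $\varepsilon\to0$. The constant $C'$ does not enter the conclusion, so it may depend on $\delta$ and on the interval.

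\emph{Step 1: the gradient.} Set
\[ \mL=ua^{ij}\partial_i\partial_j+2a^{ij}u_i\partial_j-\tau\nabla u\cdot\nabla+x\cdot\nabla . \]
From~\eqref{eqn:flow} we get $y_t=x\cdot\nabla y+\nabla u\cdot\nabla K+yK$. Differentiating $uy=\frac12|\nabla u|^2$ twice gives
\begin{equation}
\label{eqn:hessian_y}
uy_{ij}+u_iy_j+u_jy_i=\nabla u\cdot\nabla u_{ij}+\bigl((\xi')^2+y\xi'\bigr)_{ij} .
\end{equation}
Therefore
\[ (\partial_t-\mL)y=-\lp a,(\xi')^2\rp+y\left(K-a^{ij}\xi'_{ij}\right) . \]
By~\eqref{eqn:euler1} this is negative where $y>A$. Hence $y\leq A$.

\emph{Step 2: the speed.} Differentiating $K$ in time gives $(\partial_t-\mL)K=K(a^{ij}u_{ij}-\tau y)$. By~\eqref{eqn:euler2}, $(\partial_t-\mL)K\geq K^2$ where $K\leq0$. At $t=0$ we have $H_{k-1}(\zeta)\geq\delta^{k-1}$, so $K\geq-C\delta^{1-k}\geq-\delta^{-k}$. The maximum principle for $\Xi=-(t+\delta^k)K$, with $c=1$, gives the lower bound for $K$.

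We also have $\Delta u\geq-C$. For $k\geq2$ this follows from $\zeta\in\Gamma_1$. For $k=1$ it follows from the maximum principle for $-K$, since then $K=H_1(\xi)+1-y$.

\emph{Step 3: the Hessian.} Let $W$ be the largest eigenvalue of $\nabla^2u$, and consider a point $(x_0,t_0)$ where $W\geq1$. There $|\nabla^2u|\leq CW$ by Step~2, and $K\leq W+2$ by~\eqref{eqn:S_upper}. Rotate coordinates so that $\nabla^2u$ is diagonal and $u_{11}=W$ at this point. By~\eqref{eqn:flow},
\[ u_{11t}=x\cdot\nabla u_{11}+uK_{11}+2u_1K_1+KW . \]
The concavity of $K$ and~\eqref{eqn:hessian_y} then give
\[ u_{11t}\leq ua^{ij}u_{11ij}+2u_1a^{ij}u_{1ij}+(x-\tau\nabla u)\cdot\nabla u_{11}-\tau(W^2-yW)+KW . \]

To remove the second term, let $\gamma=u_1/(2u)$, evaluated at $(x_0,t_0)$. Let $E$ be the unit vector field parallel to $e_1+\gamma\sum_{i>1}(x-x_0)_ie_i$. Then $\Psi=\nabla^2u(E,E)$ touches $W$ from below at $(x_0,t_0)$. At that point $\Psi_t=u_{11t}$, $\nabla\Psi=\nabla u_{11}$, and
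\[ ua^{ij}\Psi_{ij}=ua^{ij}u_{11ij}+2u_1\left(a^{ij}u_{1ij}-a^{i1}\Psi_i\right)+O\left(u\gamma^2|\nabla^2u|\tr a\right) . \]
Since $u\gamma^2\leq y/2$, we conclude that
\[ \Psi_t-ua^{ij}\Psi_{ij}-b\cdot\nabla\Psi\leq-\tau(W^2-CW)+W^2+2W, \]
where $b^i=x_i-\tau u_i+2u_1a^{i1}$. As $\tau\geq2$, the right-hand side is negative once $W$ exceeds a uniform constant. Hence $|\nabla^2u|\leq C$, and $K\leq C$ by~\eqref{eqn:S_upper}.

\emph{Step 4: the size of $u$.} Let $U=\beta(t)+\frac12\alpha(t)|x|^2$, where
\[ \alpha'=(1-\alpha-\delta)\alpha,\qquad \beta'=-(1-\alpha+\delta)\beta, \]
and $\alpha(0)=\beta(0)\in(0,\frac12)$ is so small that $U\leq u_0$ at $t=0$. Then $\alpha(0)\leq\alpha<1$ and $(\alpha\beta)'=-2\delta\alpha\beta$. Thus $U\geq C^{-1}\jx^2$ for $t\leq\delta^{-1/2}$.

With $\theta=\beta/U$ we have $\xi[U]=(1-\alpha;0)+\alpha\theta\one$ and $y[U]\leq1$. Lemma~\ref{lem:concave} gives $K[U]\geq2\alpha\theta+1-\alpha-\delta$, and so
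\[ K[U]+\frac{x\cdot\nabla U}U-2\geq(1-\alpha)(1-2\theta)-\delta=\frac{U_t}U . \]
Thus $U$ is a subsolution. The domain of $K$ is convex, so the mean value theorem shows that the maximum principle applies to $e^{-C't}\jx^{-2}(U-u)$ with $c=0$. Hence $u\geq U$.

By~\eqref{eqn:S_upper} and~\eqref{eqn:minkowski} with $j=0$,
\[ \frac{d\mV_0}{dt}=-N\int(S-q)u^{-N}\geq-N\int(H_1-q)u^{-N}=0 . \]
Also $|\nabla\sqrt{2u}|^2=y\leq A$. If $u(0,t)$ were not bounded uniformly in $\delta$ and $t$, then along some sequence $u\to\infty$ pointwise. Dominated convergence would give $\mV_0\to0$, a contradiction. Hence $u\leq C\jx^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $u$ solve~\eqref{eqn:flow}. By~\eqref{eqn:minkowski} and~\eqref{eqn:first_variation},
\[ \frac{d\mG_j^m}{dt}=-\binom Nj\int(H_jS-H_{j+1})u^{j-N},\qquad j\leq k . \]
By~\eqref{eqn:estimates}, $\xi$ is uniformly bounded and $|\zeta-\xi|\leq C\delta$. Therefore
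\[ H_j(\xi)S-H_{j+1}(\xi)=\bigl(H_jQ-H_{j+1}-H_j\Theta\bigr)(\zeta)+O\bigl(\delta(1+|K|)\bigr) . \]
For $j=k-1$ the first term on the right is nonpositive. For $j=k$ it is at least $-C\delta^2$: Lemma~\ref{lem:newton} gives $H_kQ\geq H_{k+1}$ and $H_k\Theta\leq H_1H_{k-1}\Theta\leq C\delta^2$. Integrating the bound on $|K|$ in time, we obtain
\begin{equation}
\label{eqn:monotone}
\mG_k^m[u(t)]\leq\mG_k^m[u_0]+C\delta^{1/2},\qquad \mG_{k-1}^m[u(t)]\geq\mG_{k-1}^m[u_0]-C\delta^{1/2}
\end{equation}
for all $t\leq\delta^{-1/2}$.

We next find a time at which $u$ is close to a model. Fix $\lambda_0>0$ such that $u\geq2\lambda_0$ for all $\delta$ and $t$. Set $w=(h-\lambda_0)_+$ and
\[ F(t)=\int_{\bR^n}\int_0^{w(x,t)}s\,(f_{\lambda_0}+s)^{-N-1}\,ds\,dx . \]
Then $0\leq F\leq C\int f_{\lambda_0}^{1-N}$, which is finite since $D>2$. By~\eqref{eqn:S_upper} and~\eqref{eqn:minkowski},
\[ F'=\int w(S-q)u^{-N}\leq\frac1N\int w\dv\left(u^{-N}\nabla h\right)=-\frac1N\int|\nabla w|^2u^{-N} . \]
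Hence there is a time $t_\delta\leq\delta^{-1/2}$ at which $\int|\nabla w|^2u^{-N}\leq C\delta^{1/2}$. By~\eqref{eqn:estimates}, along a sequence $\delta\to0$ the functions $u(t_\delta)$ converge in $C^1_{\mathrm{loc}}$ to some $u_*$. The function $(u_*-f_{\lambda_0})_+$ is constant, and it is positive at the origin. Thus $u_*=f_\lambda$ for some $\lambda>0$.

Along the segment from $u(t_\delta)$ to $f_\lambda$, the quantity $\xi$ is uniformly bounded. So~\eqref{eqn:first_variation} and dominated convergence give $\mG_j^m[u(t_\delta)]\to\mG_j^m[f_\lambda]$ for $j\leq k$. Now~\eqref{eqn:monotone} yields
\[ \hG_k^m[u_0]\geq\lambda^{-\frac{D-2k}2},\qquad \hG_{k-1}^m[u_0]\leq\lambda^{-\frac{D-2k+2}2} . \]
Since $\mG_0^m>0$, the theorem follows by induction on $k$.
\end{proof}

\section{The sharp Gagliardo--Nirenberg inequality}
\label{sec:gn}

Let $u$ satisfy the second hypothesis of Theorem~\ref{thm:gn}. If $k\geq2$, then $m\geq1$, and $s_1,\dotsc,s_{k-2}>0$ by Lemma~\ref{lem:newton}. Thus Theorem~\ref{thm:chain} applies to both $(k,m)$ and $(k-1,m-1)$, and gives
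\begin{equation}
\label{eqn:two}
\hG_k^m\geq\hV_0^{\frac{D-2k}D},\qquad \hG_{k-1}^{m-1}\geq\hV_{-1}^{\frac{D-2k}{D-2}} .
\end{equation}
For $k=1$ the second of these is an identity. We now extend~\eqref{eqn:split} and~\eqref{eqn:two} to functions satisfying the first hypothesis.

\subsection{Removing the assumptions at infinity}
\label{subsec:infinity}

In this subsection $m>k-1$, $2k\leq N$, and $u$ is a positive smooth function with $\xi[u]\in\Gamma_k$. Set
\[ \mE=\sum_{j=0}^k(1+y)^{k-j}\sigma_j . \]
For $R\geq1$, let $\chi$ be a standard cutoff function which equals $1$ on $B_R$ and is supported in $B_{2R}$. The second estimate in the next lemma adapts the usual local bound for Hessian measures (cf.\ \cite{TrudingerWang}).

\begin{lem}
\label{lem:growth}
There is a constant $C_1$ such that $u\leq C_1\jx^2$. Moreover, $\int_{B_R}\mE\leq CR^n$ for $R\geq1$, where $C$ depends only on $C_1$, $k$, $m$ and $n$.
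\end{lem}

\begin{proof}
Set $w=u^{-(N-2)/2}$. Since $\sigma_1=\Delta u+m-Ny>0$, we have
\[ \Delta w\leq\frac{m(N-2)}2w^{\frac N{N-2}} . \]
If $c\geq1$, then $U=\frac c2|x|^2$ has $\sigma_1=m(1-c)\leq0$, so $w_0=U^{-(N-2)/2}$ satisfies the reverse inequality. Choose $c$ so that $w_0\leq w$ on the unit sphere. The function $w_0-w$ cannot have a positive maximum in $\{|x|>1\}$, and $w_0\to0$ at infinity. Hence $u\leq U$ for $|x|\geq1$.

Let $\eta=(1;\nabla^2u)=\xi+y\one\in\Gamma_k$. Since $\eta_0$ is constant, $T_j(\eta)$ is divergence-free. For $1\leq j\leq k$, \eqref{eqn:algebra} and Lemma~\ref{lem:newton} give
\[ j\int\chi\sigma_j(\eta)=\int\left(u\lp T_{j-1}(\eta),\nabla^2\chi\rp+m\chi s_{j-1}(\eta)\right)\leq C\int_{B_{2R}}\sigma_{j-1}(\eta) . \]
By induction, $\int_{B_R}\sigma_j(\eta)\leq CR^n$. Finally, \eqref{eqn:shift} gives $\mE\leq C\sum_{j\leq k}\sigma_j(\eta)$.
\end{proof}

The next lemma rests on an iterated integration by parts. See Gonz\'alez~\cite{Gonzalez} for related identities in the unweighted case.

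\begin{lem}
\label{lem:energy}
If $\mZ<\infty$, then $\int\mE u^{k-N}<\infty$.
\end{lem}

\begin{proof}
We first show that $y\leq1$ if $2k=N$. In that case $n\leq k$. The eigenvalues of $T_j$ are the values of $\sigma_j$ obtained by deleting one eigenvalue of $\xi'$. So by Lemma~\ref{lem:newton}, deleting an eigenvalue maps $\Gamma_j$ into $\Gamma_{j-1}$. Deleting $n-1$ eigenvalues shows that $\xi'>m(y-1)I$. Along a unit speed integral curve of $\nabla u$ we therefore have
\[ y'>m(y-1)\frac{u'}u,\qquad (\sqrt{2u})'=\sqrt y . \]
If $y>1$ at the initial point, then $(y-1)u^{-m}$ increases and $u\to\infty$. Hence $y\to\infty$ and $\sqrt u$ grows superlinearly, contradicting Lemma~\ref{lem:growth}.

Now let $\varepsilon=c_0/(2k)$, with $c_0$ as in~\eqref{eqn:s_sigma}. Set $r=y+\varepsilon$ and $t_j=u^{-1}T_j(\nabla u,\nabla u)$. For $0\leq j<k$ and $l=k-1-j$, equations~\eqref{eqn:algebra} and~\eqref{eqn:div} give
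\begin{multline*}
u^{N-k}\dv\left(u^{k-N}r^lT_j\nabla u\right)=r^l\bigl((j+1)\sigma_{j+1}-(N-j)y\sigma_j-ms_j+(l+1)t_j\bigr)\\
+lr^{l-1}\left(2y\sigma_{j+1}-t_{j+1}\right) .
\end{multline*}
Sum over $j$. The terms involving $t_j$ telescope, and $t_0=2y$. Thus the vector field $X=u^{k-N}\sum_{j<k}r^{k-1-j}T_j\nabla u$ satisfies
\[ u^{N-k}\dv X=k\sigma_k-\sum_{j=0}^{k-1}r^{k-1-j}\Bigl(\bigl((N-2k)y-j\varepsilon\bigr)\sigma_j+ms_j\Bigr) . \]
Since $2k<N$ or $y\leq1$, it follows from~\eqref{eqn:s_sigma} that
\[ c\,\mE u^{k-N}\leq C\sigma_ku^{k-N}-\dv X \]
for some $c>0$. Also $|X|\leq C\sqrt u\,\mE u^{k-N}$. Multiplying by $\chi^{2N}$ and integrating gives
\[ \int\chi^{2N}\mE u^{k-N}\leq C\mZ+\frac{C_2}R\int\chi^{2N-1}\sqrt u\,\mE u^{k-N} . \]
The part of the last integral where $2C_2\sqrt u\leq R\chi$ can be absorbed on the left. Elsewhere, since $k-N+\frac12<0$, we have $R^{-1}\chi^{2N-1}u^{k-N+1/2}\leq CR^{2k-2N}$. By Lemma~\ref{lem:growth}, this part contributes at most $CR^{2k-D}$. Let $R\to\infty$.
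\end{proof}

\begin{prop}
\label{prop:extend}
If $\mZ<\infty$, then $\mG_k^m$ and $\mG_{k-1}^{m-1}$ converge absolutely, and~\eqref{eqn:split} and~\eqref{eqn:two} hold.
\end{prop}

\begin{proof}
The integrands of $\mZ$, $\mG_k^m$ and $\mG_{k-1}^{m-1}$ are linear combinations of terms $\xi_0^l\sigma_ju^{k-N}$ with $l+j\leq k$. They are therefore bounded by $C\mE u^{k-N}$, which is integrable by Lemma~\ref{lem:energy}. We approximate $u$ so that these three integrals converge; Fatou's lemma takes care of the volumes. Since $y$ is a convex function of $(u,\nabla u)$, the value of $\xi$ at an average of functions is the average of their values plus a nonnegative multiple of $\one$. So averaging preserves the condition $\xi\in\Gamma_k$.

Suppose first that $u\geq c\jx^2$. Let $u_i$ be the average of $r^2u(Ox/r)$ against a smooth probability density on $\bR_+\times\mathrm{O}(n)$ whose support shrinks to the identity as $i\to\infty$. Then $\xi[u_i]\in\Gamma_k$, $u_i\to u$ in $C^2_{\mathrm{loc}}$, and $u_i$ is comparable to $\jx^2$ uniformly in $i$. Derivatives along dilations and rotations can be moved onto the density, so $u_i\in\mS$. By Lemma~\ref{lem:growth},
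\[ \int_{|x|>R}\mE[u_i]u_i^{k-N}\leq CR^{2k-D} \]
uniformly in $i$. Hence the three integrals converge, and the conclusion holds for $u$.

In general, let $u_s=(1-s)u+sf_1$ for $0<s<\frac12$. Then
\[ \xi[u_s]=(1-s)\xi[u]+\theta\one,\qquad \theta=s+(1-s)y[u]-y[u_s]\geq0 . \]
In particular $\theta$ and $y[u_s]$ are at most $1+y[u]$. Since $u_s\geq u/2$, \eqref{eqn:shift} gives $\mE[u_s]u_s^{k-N}\leq C\mE[u]u^{k-N}$. The previous paragraph applies to $u_s$, and dominated convergence allows us to let $s\to0$.
\end{proof}

\subsection{The inequality and its extremals}
\label{subsec:extremals}

\begin{proof}[Proof of Theorem~\ref{thm:gn}]
We may assume that $\kappa=N-2$ and $\mZ<\infty$. Then~\eqref{eqn:split} and~\eqref{eqn:two} hold. At $f_1$ we have $\mG_k^m=\frac{D}{N(D-2k)}\mZ$, so~\eqref{eqn:split} becomes
\[ \widehat{\mZ}=(1-\vartheta)\hG_k^m+\vartheta\,\hG_{k-1}^{m-1},\qquad \vartheta=\frac{2mk}{N(D-2k)}\in(0,1] . \]
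The inequality of arithmetic and geometric means and~\eqref{eqn:two} give
\[ \widehat{\mZ}\geq\bigl(\hG_k^m\bigr)^{1-\vartheta}\bigl(\hG_{k-1}^{m-1}\bigr)^{\vartheta}\geq\hV_0^{\frac{N-2k}N}\,\hV_{-1}^{\frac{2mk}{N(D-2)}} . \]
Equality holds for every translate of every $f_\lambda$, in particular for the standard $m$-weighted sphere $f_{1/2}$. This proves~\eqref{eqn:gn}. If $m=1$ and $2k=N$, then $\mZ=\mG_{k-1}^0$ and both sides of~\eqref{eqn:gn} are homogeneous of degree $-1$ in $u$. In that case equality also holds for multiples of these functions.

Conversely, suppose that equality holds. Then the second inequality in~\eqref{eqn:two} is an equality, and so is the first if $2k<N$. Small compactly supported perturbations of $u$ satisfy the same hypotheses as $u$, and~\eqref{eqn:first_variation} remains valid for such variations since it is local. Hence $u^{k-1}s_{k-1}$ is a positive constant, and so is $u^k\sigma_k$ if $2k<N$. Under the second hypothesis $\xi$ is bounded, and in that case we read $\mE$ as $1$ below. Under either hypothesis, $\int\mE u^{k-N}<\infty$ and $|\nabla h|^2\leq C\jx^2(1+y)$.

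Let $k\geq2$, and use a star for quantities defined with $m-1$ in place of $m$. Then $\xi\in\Gamma_{k-1}^*$. Since $u^{k-1}H_{k-1}^*$ is constant, \eqref{eqn:minkowski} with $j=k-1$ and $j=0$ shows that
\[ Y=u^{k-N}\left(\frac{H_{k-1}^*}{N-1}I-\frac{T_{k-1}^*}{(N-k)\binom{N-1}{k-1}}\right)\nabla h \]
satisfies $\dv Y=u^{k-N}(H_1^*H_{k-1}^*-H_k^*)\geq0$. As $T_{k-1}^*=\sum_l(-\xi_0)^lT_{k-1-l}$, we have $|Y|\leq C\jx\mE u^{k-N}$. Thus $\int\chi\dv Y\to0$ as $R\to\infty$, and so $\dv Y=0$. By Lemma~\ref{lem:newton} and~\eqref{eqn:variance}, $\xi'$ is a multiple of $I$, and it equals $\xi_0I$ if $m\neq1$.

Since $n\geq2$, it follows that $\nabla^2u=aI$ for a constant $a$, and $a=1$ if $m\neq1$. Since $u>0$ and $\mV_{-1}<\infty$, we get $u=c+\frac a2|x-x_0|^2$ with $a,c>0$. If $m=1$, then
\[ u^k\sigma_k=\binom Nk(ac)^k+\binom n{k-1}(ac)^{k-1}(1-a)u . \]
When $2k<N$ this is constant, so again $a=1$.

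Let $k=1$. Then $2k<N$, so $uH_1$ is constant. By~\eqref{eqn:minkowski} and~\eqref{eqn:variance},
\[ \dv\left(u^{1-N}(\xi'-H_1I)\nabla h\right)=u^{1-N}\left(|\xi'-H_1I|^2+m(\xi_0-H_1)^2\right) . \]
Multiply by $\chi^2$ and apply the Cauchy--Schwarz inequality. The integral of the right-hand side over $B_R$ is then at most $C\int_{|x|>R}\mE u^{1-N}$, which tends to $0$. Hence $\xi'=\xi_0I$, that is, $\nabla^2u=I$.
\end{proof}

\begin{example}
\label{ex:fails}
Let $k\geq2$ and $2k<D$. By Proposition~\ref{prop:split}, $f_1$ is a critical point of $\mY_k$. Let $\varphi\in C_0^\infty(B_1)$. For small $t$, the function $e^{t\varphi}f_1$ lies in $\mS$ and defines an element of $\Gamma_k^+$. By~\eqref{eqn:linearization} and Proposition~\ref{prop:split}, the second derivative of $\mY_k$ along this path is a positive multiple of
\[ \int\left((N-2k)\binom{N-1}{k-1}+m\binom{N-2}{k-2}f_1\right)f_1^{2-N}|\nabla\varphi|^2+O\left(\int\varphi^2\right) . \]
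If $(2k-N)(N-1)>m(k-1)$, the coefficient of $|\nabla\varphi|^2$ is negative at the origin. Taking $\varphi$ supported in a small ball about the origin shows that~\eqref{eqn:gn} fails. This happens, for instance, when $n=k=2$ and $1<m<\sqrt2$.
\end{example}

\section{Stability of closed weighted Einstein manifolds}
\label{sec:stable}

Let $(M^n,g,v,m,0)$ be as in Theorem~\ref{thm:stable}. In this section we write $P_\phi^m=(N-2)\lambda g$ and denote the scale by $(N-2)\kappa$. Integrals are taken with respect to $d\nu$, normalized to have mass one. Set
\[ F=\kappa v^{-1},\qquad \ell=-\ln v,\qquad \Lambda=2N\lambda . \]
Then $J_\phi^m=(N-2)(N\lambda-mF)$. Together with the general identity $J_\phi^m-\tr P_\phi^m=\Delta_\phi\phi-\frac m{N-2}J_\phi^m$, where $\Delta_\phi=\Delta-\nabla\phi\cdot\nabla$, this gives
\begin{equation}
\label{eqn:we}
\Ric_\phi^m=\bigl(2(N-1)\lambda-mF\bigr)g,\qquad \Delta_\phi\ell=2(N-1)\lambda-(D-2)F .
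\end{equation}
In terms of $g_0=v^{-2}g$ and $f=v^{-1}$, the weighted Einstein condition reads
\begin{equation}
\label{eqn:we0}
\nabla^2_{g_0}f+\frac f{N-2}\Ric_{g_0}=\kappa g_0 ;
\end{equation}
this is~\cite[Lemma~7.1]{Case} applied to the structure $(g_0,1)$.

For $\psi\in C^\infty(M)$ set $\opsi=\int\psi$ and $t=\int F\psi$. Since $(D-2)\int F=2(N-1)\lambda$, the quadratic forms of~\cite[Section~6.2]{Case} are
\begin{align*}
I_1[\psi]&=\int\left(|\nabla\psi|^2+mF\psi^2-\Lambda(\psi-\opsi)^2\right)-2m\opsi t+\frac{mD}\Lambda t^2,\\
\kappa I_2[\psi]&=\int F\left(|\nabla\psi|^2+\bigl((m-1)F-2(N-1)\lambda\bigr)\psi^2\right)+(N-1)t^2 .
\end{align*}
(We have restored the factor $\lambda$ in the coefficient of $(\psi-\opsi)^2$, which is missing from the display in the arXiv version of~\cite{Case}.) It is shown there that, for $k\in\{1,2\}$, the second variation of $\mY_k$ is
\begin{equation}
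\label{eqn:second_variation}
a_k(N-2k)I_1+b_kI_2,\qquad\text{where $a_k>0$ and $b_k\geq0$.}
\end{equation}

The Bakry--\'Emery Ricci tensor in~\eqref{eqn:we} has no evident sign. We use two Bochner formulas, one for $g_0$ and one for $g$. The first is a Riemannian version of the argument behind Nguyen's dimensional Brascamp--Lieb inequality~\cite{Nguyen}; see Huguet~\cite{Huguet} for weighted Poincar\'e inequalities of this kind on manifolds. What makes it useful here is that its curvature term is exactly the left-hand side of~\eqref{eqn:we0}.

\begin{prop}
\label{prop:I2}
It holds that $I_2[v]=0$. If $m\geq1$, then $I_2\geq0$. If $m>1$, then $I_2$ vanishes only on multiples of $v$.
\end{prop}

\begin{proof}
Write $\psi=vw$. Since $F\nabla v=-\kappa\nabla\ell$, integration by parts and~\eqref{eqn:we} give
\begin{equation}
\label{eqn:ground_state}
I_2[\psi]=\int f|\nabla w|_{g_0}^2-(N-1)\kappa\int(w-\overline w)^2 .
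\end{equation}
For the rest of the proof all derivatives refer to $g_0$. The measure is a multiple of $f^{-N}\dvol_{g_0}$, and the operator associated with $\int f|\nabla w|^2$ is
\[ \mL w=f\Delta w-(N-1)\lp\nabla f,\nabla w\rp . \]
Set $X=\nabla^2w(\nabla w)-(\Delta w)\nabla w$. Bochner's formula gives
\begin{align*}
\int(\mL w)^2&=-\int f\lp\nabla w,\nabla\mL w\rp\\
&=\int\Bigl(f^2|\nabla^2w|^2+\bigl(f^2\Ric+(N-1)f\nabla^2f\bigr)(\nabla w,\nabla w)+f\lp\nabla f,X\rp\Bigr) .
\end{align*}
Moreover,
\[ (N-2)\int f\lp\nabla f,X\rp=\int f^2\dv X=\int f^2\left(|\nabla^2w|^2-(\Delta w)^2+\Ric(\nabla w,\nabla w)\right) . \]
Combining these with~\eqref{eqn:we0}, we obtain
\begin{align*}
\int(\mL w)^2-(N-1)\kappa\int f|\nabla w|^2&=\frac1{N-2}\int f^2\left((N-1)|\nabla^2w|^2-(\Delta w)^2\right)\\
&\geq\frac{m-1}{N-2}\int f^2|\nabla^2w|^2 .
\end{align*}
Thus the first nonzero eigenvalue of $-\mL$ is at least $(N-1)\kappa$ if $m\geq1$, and is strictly larger if $m>1$. The proposition follows from~\eqref{eqn:ground_state}.
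\end{proof}

The second Bochner formula relates $I_2$ to the positive operator $L=-\Delta_\phi+mF$. From now on derivatives refer to $g$.

\begin{lem}
\label{lem:R}
Let $m\geq1$ and set
\[ \mR[\psi]=\int L\psi\,(L\psi-\Lambda\psi)+Nmt^2 . \]
Then $\mR[\psi]\geq0$. The inequality is strict if $\psi>0$, and also if $m>1$ and $\psi\not\equiv0$.
\end{lem}

\begin{proof}
Let $r=\lp\nabla\ell,\nabla\psi\rp$ and $\varrho=r+F\psi$, so that $L\psi=-\Delta\psi+m\varrho$. By the Cauchy--Schwarz inequality,
\[ B:=|\nabla^2\psi|^2+m\varrho^2-\frac1N(L\psi)^2\geq0, \]
with equality only where $\nabla^2\psi=-\varrho g$. If $\psi>0$, equality fails at a minimum of $\psi$.

The weighted Bochner formula and~\eqref{eqn:we} give
\[ \int\left(|\nabla^2\psi|^2+mr^2\right)=\int\left((\Delta_\phi\psi)^2-\bigl(2(N-1)\lambda-mF\bigr)|\nabla\psi|^2\right) . \]
We have $(\Delta_\phi\psi)^2=(L\psi)^2+2mF\psi\Delta_\phi\psi-m^2F^2\psi^2$. Since $\nabla F=F\nabla\ell$, we also have $\int F\psi(\Delta_\phi\psi+r)=-\int F|\nabla\psi|^2$. Therefore
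\[ \int B=\int\left(\frac{N-1}N(L\psi)^2-\bigl(2(N-1)\lambda+mF\bigr)|\nabla\psi|^2-m(m-1)F^2\psi^2\right) . \]
Adding $m\kappa I_2[\psi]$ to both sides gives
\[ \int B+m\kappa I_2[\psi]=\frac{N-1}N\mR[\psi] . \]
The lemma now follows from Proposition~\ref{prop:I2} and the positivity of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By~\eqref{eqn:second_variation} and Proposition~\ref{prop:I2}, it remains to treat $I_1$. Let $\omega$ solve $L\omega=1$. The maximum principle gives $\omega>0$, and integration gives $m\int F\omega=1$. By Lemma~\ref{lem:R},
\[ 0<\mR[\omega]=\frac Dm-\Lambda\overline\omega . \]
Thus $c:=1-m\Lambda\overline\omega/D$ is positive. The Cauchy--Schwarz inequality for the form $\int\psi L\psi$ gives $\opsi^2\leq\overline\omega\int\psi L\psi$. Therefore
\begin{equation}
\label{eqn:coercive}
\begin{split}
I_1[\psi]+\Lambda\int(\psi-\opsi)^2&=\int\psi L\psi-\frac{m\Lambda}D\opsi^2+\frac m{D\Lambda}\left(Dt-\Lambda\opsi\right)^2\\
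&\geq c\int\psi L\psi .
\end{split}
\end{equation}
It follows that the infimum $\theta$ of $I_1$ subject to $\int(\psi-\opsi)^2=1$ is attained, and that $\theta+\Lambda>0$. A minimizer is smooth and satisfies
\[ L\psi=(\theta+\Lambda)(\psi-\opsi)+mt-\frac m\Lambda\left(Dt-\Lambda\opsi\right)F . \]
Since $\int L\psi=mt$, integrating gives $Dt=\Lambda\opsi$. Hence
\[ L\psi=(\theta+\Lambda)(\psi-\opsi)+mt,\qquad L\psi-\Lambda\psi=\theta(\psi-\opsi)-Nt, \]
and so $\mR[\psi]=\theta(\theta+\Lambda)$. By Lemma~\ref{lem:R}, $\theta\geq0$ if $m\geq1$, and $\theta>0$ if $m>1$. Together with~\eqref{eqn:coercive}, this shows that $I_1\geq0$ if $m\geq1$, and that $(1+\Lambda/\theta)I_1[\psi]\geq c\int\psi L\psi$ if $m>1$.
\end{proof}

\begin{example}
\label{ex:sphere}
The unit sphere with $v=1$ is weighted Einstein for every $m>0$. By~\eqref{eqn:we} and~\eqref{eqn:we0}, $\kappa=\frac{n-1}{N-2}$ and $\lambda=\frac{D-2}{2(N-1)}\kappa$. If $-\Delta\psi=n\psi$ and $\int\psi^2=1$, then
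\[ I_1[\psi]=\frac{m(m-1)}{(N-1)(N-2)},\qquad I_2[\psi]=\frac{m-1}{N-2} . \]
By~\eqref{eqn:second_variation}, for $k\in\{1,2\}$ with $2k<m+n$, the sphere is a degenerate critical point of $\mY_k$ if $m=1$ and an unstable one if $m<1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGLS}
H.~H. Bauschke, O.~G\"uler, A.~S. Lewis, and H.~S. Sendov.
Hyperbolic polynomials and convex analysis.
\emph{Canad. J. Math.}, 53:470--488, 2001.

\bibitem{CaseYamabe}
J.~S. Case.
A Yamabe-type problem on smooth metric measure spaces.
\emph{J. Differential Geom.}, 101:467--505, 2015. arXiv:1306.4358.

\bibitem{Case}
J.~S. Case.
The weighted $\sigma_k$-curvature of a smooth metric measure space.
\emph{Pacific J. Math.}, 299(2):339--399, 2019. Numbering refers to arXiv:1608.01663.

\bibitem{DelPinoDolbeault}
M.~Del Pino and J.~Dolbeault.
Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions.
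\emph{J. Math. Pures Appl.}, 81:847--875, 2002.

\bibitem{GeWangWei}
Y.~Ge, G.~Wang, and W.~Wei.
Optimal geometric inequalities and fully nonlinear conformal flows.
arXiv:2609.11421, 2026.

\bibitem{Gonzalez}
M.~d.~M. Gonz\'alez.
Singular sets of a class of locally conformally flat manifolds.
\emph{Duke Math. J.}, 129:551--572, 2005.

\bibitem{GuanLi}
P.~Guan and J.~Li.
A mean curvature type flow in space forms.
\emph{Int. Math. Res. Not.}, (13):4716--4740, 2015.

\bibitem{GuanWang}
P.~Guan and G.~Wang.
Geometric inequalities on locally conformally flat manifolds.
\emph{Duke Math. J.}, 124:177--212, 2004.

\bibitem{Huguet}
B.~Huguet.
Poincar\'e inequalities and integrated curvature-dimension criterion for generalised Cauchy and convex measures.
arXiv:2302.02684, 2023.

\bibitem{HuiskenSinestrari}
G.~Huisken and C.~Sinestrari.
Convexity estimates for mean curvature flow and singularities of mean convex surfaces.
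\emph{Acta Math.}, 183:45--70, 1999.

\bibitem{Lieberman}
G.~M. Lieberman.
\emph{Second Order Parabolic Differential Equations}.
World Scientific, 1996.

\bibitem{Nguyen}
V.~H. Nguyen.
Dimensional variance inequalities of Brascamp--Lieb type and a local approach to dimensional Pr\'ekopa's theorem.
\emph{J. Funct. Anal.}, 266:931--955, 2014.

\bibitem{TrudingerWang}
N.~S. Trudinger and X.-J. Wang.
Hessian measures II.
\emph{Ann. of Math.}, 150:579--604, 1999.

\bibitem{WangZhang}
G.~Wang and M.~Zhang.
Sharp Gagliardo--Nirenberg inequalities under curvature--dimension conditions.
arXiv:2612.16749, 2026.

\end{thebibliography}
\end{document}
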